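# Near-Linear Exponents for Weighted Edge Clique Partition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Edge Clique Partition (ECP), which asks to partition the edges of an $n$-vertex graph into at most $k$ cliques, can be solved in time $2^{O(k\log^2k)}+n^{O(1)}$. The previous best exponent was $O(k^{3/2}\log k)$ [Feldmann, Issac and Rai, 2020]. For the weighted problem (WECP) with weights at most $w$, we lower the exponent from $O(k^{3/2}w^{1/2}\log(2k/w))$ to $O(kw\log^4(2k/w))$, and we give the first polynomial kernel. Under the Satisfiability Hypothesis, the exponent $kw$ cannot be improved by a power of $k$ in any range $w=k^\gamma$. The running times follow from bounds on the number of solutions. In the unweighted case our bound on this number is tight up to the constant in the exponent.

## 1 Introduction

We study the following problem, parameterized by the number of cliques.

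> **ECP (Edge Clique Partition)**
> **Input:** a graph $G$ on $n$ vertices and an integer $k$.
> **Output:** at most $k$ cliques such that every edge lies in exactly one of them, or NO.

Mujuni and Rosamond [15] proved that ECP is fixed-parameter tractable, using a kernel with $k^2$ vertices. Feldmann, Issac and Rai [5] gave an algorithm with running time $2^{O(k^{3/2}\log k)}n^{O(1)}$, and asked how far the exponent can be moved towards $k$. To our knowledge their bound has not been improved, and it is the one used by Fomin, Golovach, Sagunov and Simonov [6]. We obtain a near-linear exponent.

**Theorem 1.** *ECP can be solved in time $2^{O(k\log^2k)}+n^{O(1)}$.*

The algorithm of [5] also handles a weighted version.

> **WECP (Weighted Edge Clique Partition)**
> **Input:** a graph $G$ with positive integer edge weights at most $w$, and an integer $k$.
> **Output:** at most $k$ cliques, repetitions allowed, such that the number containing each edge equals its weight, or NO.

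In the annotated version, AWECP, the number of cliques through some of the vertices is prescribed as well. We may assume $1\le w\le k$. The exponent in [5] is $O(k^{3/2}w^{1/2}\log(2k/w))$.

**Theorem 2.** *WECP and AWECP can be solved in time $2^{O(kw\log^4(2k/w))}+n^{O(1)}$.*

This exponent is $O(k^{3/2}w^{1/2})$ for all $w\le k$, and it is of smaller order whenever $w=o(k)$. Both algorithms use polynomial space. They begin with a kernel, which answers another question of [5].

**Theorem 3.** *WECP and AWECP have kernels with $O(k^3)$ vertices. The kernel is an induced subinstance of the input.*

After kernelization we use plain backtracking, so the work lies in counting partial solutions. Let $N(k,w)$ be the largest number of binary matrices, with $k$ columns and at most $k$ rows, that share the same inner products between distinct rows, all of these being at most $w$.

**Theorem 4.** *We have $\log N(k,1)=\Theta(k\log^2k)$. For all $1\le w\le k$,*
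$$\Omega\big(kw/\log(2w)\big)\le \log N(k,w)\le O\big(kw\log^4(2k/w)\big).$$

The lower bound for $w=1$ already holds for unordered clique partitions of complete graphs. Hence Theorem 1 is optimal, up to the constant in the exponent, among algorithms that list all partitions of the kernel.

For arbitrary algorithms we use the Satisfiability Hypothesis (SH) of Stearns and Hunt [19]. It implies that, for every $\varepsilon>0$, 3-SAT with $m$ clauses cannot be solved in time $2^{O(m^{1-\varepsilon})}$. The recently announced refutations of the Exponential Time Hypothesis do not affect SH; see [13]. The linear-size reductions recalled in [5] show that under SH the exponent for ECP cannot be $O(k^{1-\delta})$ for any $\delta>0$. We prove the corresponding statement for larger weights.

**Theorem 5.** *Let $0<\gamma\le1$ and $\delta>0$. Unless SH fails, WECP with weights at most $k^\gamma$ cannot be solved in time $2^{O(k^{1+\gamma-\delta})}n^{O(1)}$.*

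The counting bound also applies to designs.

**Corollary 6.** *There are at most $2^{O(q^2\log^2q)}$ projective planes of order $q$. The same bound holds, uniformly in $r$, for $r$-tuples of mutually orthogonal Latin squares of order $q$.*

### 1.1 Our techniques

As in [5], which builds on Chandran, Issac and Karrenbauer [3], we represent a solution by its vertex–clique incidence matrix and use that a row basis determines it. The analysis in [5] counts all matrices that could be a basis, and shows that a basis can have $\Theta(k^{3/2})$ ones. We count only the matrices with the inner products prescribed by the input.

Take two independent random solutions $X$ and $Y$. Say that row $v$ of $X$ *conflicts* with row $u\ne v$ of $Y$ if their inner product is not the prescribed one. We show that rows of large entropy cause many conflicts. When there are many conflicts, revealing one row removes much entropy from the others. For $w=1$, conflicts are found using the fact that two cliques share at most one vertex. For general $w$, they are found by a trace inequality for covariance matrices.

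Revealing variables in random order is the standard entropy method of Radhakrishnan [17] and Luria [11]. Conditioning on random coordinates to weaken correlations is due to Montanari [14] and Raghavendra and Tan [18]. Our kernel discards linearly dependent polynomial constraints, an idea of Jansen and Pieterse [9]. Theorem 5 uses the familiar embedding of a formula in a routing network, as in [16].

### 1.2 Related results

For AWECP, a kernel with $4^k$ vertices is given in [5]. Cooley et al. [4] allow the cliques to carry weights, and Jain, Mizutani and Sullivan [8] reduce the kernel for that problem to $k2^k$ vertices. In [6], ECP is parameterized above the independence number, with an algorithm for ECP as a subroutine.

The logarithm in the exponent of [5] can be removed for $w=1$ by the Kleitman–Winston count of graphs without 4-cycles [10], but this leaves $k^{3/2}$. The closest result to Theorem 4 is due to Boyadzhiyska, Das and Szabó [2], who use entropy to count $r$-tuples of mutually orthogonal Latin squares. For $r=\omega(\log q)$ they bound the logarithm of this number by $(\frac12+o(1))(\ln r-\ln\ln q)\,q^2\ln^2q$. This gives $O(q^2\log^3q)$ for projective planes. Corollary 6 removes the factor $\ln r-\ln\ln q$.

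### 1.3 Preliminaries

We use the matrix formulation of [5]. An *instance* is a symmetric $n\times n$ matrix $A$ of nonnegative integers, whose diagonal entries may also be wildcards $\star$. Its off-diagonal entries are at most $w$. A *solution* is a matrix $B\in\{0,1\}^{n\times k}$ whose rows satisfy $\langle B_u,B_v\rangle=A_{uv}$ whenever $A_{uv}\ne\star$.

This is AWECP. The off-diagonal entries are the edge weights, with zero for non-edges, and the diagonal holds the annotations. The columns of $B$ are the cliques, which may be trivial. We write $A_{I,J}$ for a submatrix, and identify binary vectors with their supports.

Entropy is measured in nats. Throughout,
$$\Lambda=\ln(ek/w),\qquad\text{so that}\qquad \Lambda\ge1\quad\text{and}\quad w\Lambda\ge\ln(ek).$$
A binomial variable $Z$ with mean $\mu$ satisfies
$$\Pr[Z\le\mu/2]\le e^{-\mu/8},\qquad \Pr\big[(\sqrt Z-\sqrt\mu)^2\ge t\big]\le2e^{-t}.\tag{1}$$
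Both are Chernoff bounds. The second follows because the usual exponent $z\ln(z/\mu)-z+\mu$ is at least $(\sqrt z-\sqrt\mu)^2$.

## 2 Kernel

We reject if an entry of $A$ exceeds $k$. A solution restricts to a solution of every principal submatrix, so Theorem 3 follows from the next lemma.

**Lemma 7.** *In polynomial time we can either correctly answer NO, or find a set $T\subseteq[n]$ of size $O(k^3)$ such that every solution of $A_{T,T}$ extends to a solution of $A$. The extension is computable in polynomial time.*

*Proof.* Start with $I=J=\emptyset$. While there are distinct $u,v\notin I\cup J$ for which $A_{I\cup\{u\},J\cup\{v\}}$ is nonsingular, add $u$ to $I$ and $v$ to $J$. The sets stay disjoint, so no wildcard is involved. Reject if $|I|>k$, since $BB^T$ has rank at most $k$.

Let $U=[n]\setminus(I\cup J)$. For $u,v\in U$ define
$$g_u=A_{u,I\cup J},\qquad \phi(u,v)=A_{u,J}\,A_{I,J}^{-1}\,A_{I,v}.$$
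Then $\phi(u,v)$ is bilinear in $g_u$ and $g_v$. By the stopping condition and the Schur complement formula, $A_{uv}=\phi(u,v)$ for distinct $u,v\in U$.

Let $B$ solve a principal submatrix whose index set contains $I\cup J$. Call one of its rows $u\in U$ *exceptional* if $\|B_u\|^2\ne\phi(u,u)$, and let $F$ be the set of these rows. In $(BB^T)_{I\cup F,J\cup F}$, the Schur complement of $A_{I,J}$ is diagonal and nonsingular. Hence $|F|\le k$. In particular, we may reject if
$$Q=\{u\in U: A_{uu}\notin\{\star,\phi(u,u)\}\}$$
has more than $k$ elements.

Put $p_u=(g_u,\,g_u\otimes g_u)$, a vector of dimension at most $2k+4k^2$. Repeat the following $k+1$ times: remove from what remains of $U\setminus Q$ a subset whose vectors $p_u$ form a basis for the span of all remaining vectors. Let $T$ consist of these $k+1$ subsets together with $I\cup J\cup Q$. Then $|T|=O(k^3)$.

Now let $B$ solve $A_{T,T}$. One of the $k+1$ subsets, say $P$, has no exceptional row. For each $v\notin T$, write $p_v=\sum_{u\in P}\lambda_{vu}p_u$ and set
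$$B_v=\sum_{u\in P}\lambda_{vu}B_u.$$

We first check the inner products. For $u\in P$, the value $\langle B_u,B_t\rangle$ is a coordinate of $g_u$ if $t\in I\cup J$, and equals $\phi(u,t)$ if $t\in T\cap U$. By linearity, $\langle B_v,B_t\rangle=A_{vt}$ for all $t\in T$. Likewise $\langle B_v,B_{v'}\rangle=\phi(v,v')$ for all $v,v'\notin T$. This is the required value, also for $v=v'$, because $v\notin Q$.

It remains to show that $B_v$ is binary. If $\sum_{u\in P}\alpha_ug_u=0$, then
$$\Big\|\sum_{u\in P}\alpha_uB_u\Big\|^2=\sum_{u,u'\in P}\alpha_u\alpha_{u'}\phi(u,u')=0.$$
So there is a linear map $L$ with $B_u=L(g_u)$ for $u\in P$, and consequently $B_v=L(g_v)$. For each coordinate $j$, the expression $L_j(g_u)^2-L_j(g_u)$ is linear in $p_u$. It vanishes for all $u\in P$, so it vanishes for $v$. ∎

## 3 Algorithm

The algorithm has three steps.

1. Compute $T$ by Lemma 7, and fix an order on $T$.
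2. Search depth-first through the rows in this order. For the next row, try all $2^k$ binary vectors, and continue with those that have the prescribed inner products with themselves and with the earlier rows.
3. If all rows of $T$ get filled, extend the result by Lemma 7. If this never happens, answer NO.

### 3.1 Correctness and runtime analysis

The nodes of the search tree at depth $t$ are exactly the solutions of the principal submatrix on the first $t$ rows. Together with Lemma 7, this proves correctness. The next lemma bounds the size of the tree.

**Lemma 8.** *An instance with $n$ rows has at most $(n+1)^kN(k,w)$ solutions.*

*Proof.* There are at most $(n+1)^k$ choices for the index set of a row basis, and then at most $N(k,w)$ choices for the basis rows. Every other row lies in their span and has prescribed inner products with them, so it is determined. ∎

The running time is therefore $2^{O(k\log(2k))}N(k,w)+n^{O(1)}$, and the space is polynomial. So Theorems 1 and 2 follow from the upper bounds in Theorem 4. If polynomial space is not needed, running the $4^k$-vertex kernel of [5] first makes the additive term $O(n^2\log n)$, as it is there.

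Corollary 6 also follows. Incidence matrices of projective planes of order $q$ solve one instance with $w=1$ and $n=k=q^2+q+1$. An $r$-tuple of mutually orthogonal Latin squares determines, and is determined by, a partition of the complete $(r+2)$-partite graph with parts of size $q$ into $q^2$ cliques. Here $r<q$, so Lemma 8 applies with $n\le q^2+q$.

In the rest of this section we prove the upper bounds in Theorem 4. Fix an instance with $1\le n\le k$ rows.

### 3.2 Entropy and conflicts

Let $\mathcal X$ be a nonempty set of solutions, and let $X,Y$ be independent uniform elements of $\mathcal X$. Define
$$H=\ln|\mathcal X|,\qquad R=\sum_vH(X_v),\qquad V=\sum_{v,j}\operatorname{Var}(X_{vj}),$$
$$\mathrm{Err}=\sum_{u\ne v}\Pr\big[\langle Y_u,X_v\rangle\ne A_{uv}\big].$$
The last sum is over ordered pairs. By subadditivity, $H\le R$.

To *reveal* a set of entries, chosen independently of $X$, is to replace $\mathcal X$ by the subset of matrices that agree with $X$ on those entries. We write $H',R',V'$ for the new values. The *cost* is $H-\mathbb EH'$, which is the expected entropy of the revealed entries. Always $\mathbb ER'\le R$ and $\mathbb EV'\le V$.

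**Lemma 9.** *Revealing a uniformly random row costs $R/n$ and gives $\mathbb ER'\le R-\mathrm{Err}/n$.*

*Proof.* The cost is immediate, and $R-\mathbb ER'=\frac1n\sum_{u,v}I(X_u;X_v)$. For $u\ne v$, the joint law of $X_u,X_v$ is supported on the event that their inner product is $A_{uv}$. If this event has probability $1-\varepsilon$ under the product of the marginals, then $I(X_u;X_v)\ge-\ln(1-\varepsilon)\ge\varepsilon$. ∎

We estimate the entropy of a row by sampling its coordinates. Let $S\subseteq[k]$ contain each index independently with probability $\sigma$. For a row $v$ put $x=X_v$, and let $x'$ be a conditionally independent copy of $x$ given $(S,x\cap S)$. Then:

- $x\cap S=x'\cap S$;
- $(x',S)$ has the same law as $(x,S)$;
- $Y$ is independent of $(x,x',S)$.

Define
$$V_v(\sigma)=\sum_j\mathbb E\operatorname{Var}(x_j\mid S,x\cap S)=\mathbb E|x'\setminus x|,\qquad V(\sigma)=\sum_vV_v(\sigma).$$
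Note that $V(\sigma)\le V$ and $V(1)=0$.

**Lemma 10.** *Every random bit $\xi$ satisfies $H(\xi)\le2\Lambda\operatorname{Var}(\xi)+w/k$. Moreover,*
$$R\le8\Lambda\int_0^{1/2}V(\sigma)\,d\sigma+2kw.$$

*Proof.* Let $p\le1/2$ be the probability of the less likely value of $\xi$. By concavity,
$$H(\xi)\le p\ln(e/p)\le p\Lambda+e^{-\Lambda}.$$
The first claim follows since $p\le2\operatorname{Var}(\xi)$ and $e^{-\Lambda}\le w/k$.

Let $h_j(\sigma)$ be the entropy of $x_j$ given $S\setminus\{j\}$ and the coordinates of $x$ in this set. Exposing the coordinates at independent uniform times in $[0,1]$ gives $H(x)=\sum_j\int_0^1h_j(\sigma)\,d\sigma$. Each $h_j$ is nonincreasing, and $H(x_j\mid S,x\cap S)=(1-\sigma)h_j(\sigma)$. Hence
$$H(x)\le4\sum_j\int_0^{1/2}H(x_j\mid S,x\cap S)\,d\sigma\le8\Lambda\int_0^{1/2}V_v(\sigma)\,d\sigma+2w.$$
Sum over the rows. ∎

### 3.3 The unweighted case

Let $w=1$, so that $\Lambda=\ln(ek)$. Consider a solution and a partition $[n]=U_1\cup U_2$. Let $s_j$ be the sum of column $j$, and let $m_j$ be the smaller of its sums on $U_1$ and on $U_2$. Every solution has a partition with
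$$s_j\le4m_j+16\Lambda\qquad\text{for all }j.\tag{2}$$
Indeed, for a uniformly random partition, a column with $s_j>16\Lambda$ has $m_j<s_j/4$ with probability at most $2e^{-\Lambda}<1/k$, by (1).

Choose such a partition for every solution. Group the solutions into *classes* by this partition and by the column sums on both parts. There are at most $2^k(k+1)^{2k}$ classes, so it suffices to show $H=O(k\Lambda^2)$ for one class.

**Lemma 11.** *For every nonempty subset $\mathcal X$ of a class and every $\lambda\ge\Lambda$,*
$$\int_0^1V(\sigma)\,d\sigma\le\sum_{j:\,m_j\le\lambda}s_j+321k\Lambda+\frac{8\,\mathrm{Err}}{\lambda}.$$

*Proof.* Fix a row $v$, and let $U$ be the part not containing $v$. Put $C_j=\{u\in U:Y_{uj}=1\}$. Then $|C_j|\ge m_j$. Since $w=1$, we have $|C_i\cap C_j|\le1$ for $i\ne j$.

For a possible value $x$ of $X_v$, define
$$f_x(u)=|\{j\in x:u\in C_j\}|,\qquad W_x=\{u\in U:f_x(u)\ne A_{uv}\}.$$
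All members of the class have the same column sums on $U$, so
$$\sum_{u\in U}f_x(u)=\sum_{j\in x}|C_j|=\sum_{u\in U}A_{uv}.$$
Cancelling the terms outside $W_x$ gives
$$\sum_{j\in x}|C_j\cap W_x|=\sum_{u\in W_x}f_x(u)=\sum_{u\in W_x}A_{uv}\le|W_x|.\tag{3}$$

We bound $V_v(\sigma)=\mathbb E|x'\setminus x|$ by assigning each $j\in x'\setminus x$ to the first of the following cases that applies.

*Case 1: $m_j\le\lambda$.* The expected number of such indices is at most $\mathbb E|\{j\in x:m_j\le\lambda\}|$.

*Case 2: $\sigma|C_j|\le16\Lambda+4|C_j\cap W_{x'}|$.* For each $\sigma$, the pair $(x',Y)$ has the law of $(x,Y)$. So the expected number of these indices, integrated over $\sigma$, is at most
$$\mathbb E\sum_{j\in x,\ m_j>\lambda}\frac{16\Lambda+4|C_j\cap W_x|}{m_j}\ \le\ \mathbb E\sum_{j\in x,\ m_j>\lambda}\frac{16\Lambda}{m_j}+\frac{4\,\mathbb E|W_x|}{\lambda},$$
where we used (3).

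*Case 3: more than half of the $u\in C_j$ have $f_x(u)=0$.* Each such $j$ contributes more than $\lambda/2$ to the sum $\sum_{u:f_x(u)=0}f_{x'}(u)$. By (3), the terms with $u\in W_{x'}$ add up to at most $|W_{x'}|$. Every other nonzero term has $f_{x'}(u)=A_{uv}=1$, and hence $u\in W_x$. So the sum is at most $|W_x|+|W_{x'}|$, and the expected number of indices in this case is at most $4\,\mathbb E|W_x|/\lambda$.

*Case 4: all remaining $j$.* For each $u\in C_j$ with $f_x(u)>0$, choose the least $i\in x$ with $u\in C_i$. The chosen indices depend only on $(x,Y)$ and differ from $j$, because $j\notin x$. They are distinct, because $|C_i\cap C_j|\le1$. As Case 3 does not apply, there are at least $|C_j|/2$ of them.

If a chosen index $i$ lies in $S$, then $i\in x'$. Its vertex $u$ then has $f_{x'}(u)\ge2$, so $u\in W_{x'}$. As Case 2 does not apply, fewer than $\sigma|C_j|/4$ chosen indices lie in $S$, and $\sigma|C_j|>16\Lambda$. But $S$ is independent of $(x,Y)$, so by (1) this has probability at most $e^{-\Lambda}\le1/k$. The expected number of indices in this case is at most $1$.

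Now sum over $v$. Column $j$ belongs to exactly $s_j$ rows, and $\sum_v\mathbb E|W_{X_v}|\le\mathrm{Err}$. Finally, (2) gives $s_j/m_j\le20$ when $m_j>\lambda$. These facts yield the stated bound. ∎

*Proof that $\log N(k,1)=O(k\Lambda^2)$.* Start with a class, and reveal $n$ rows chosen independently and uniformly, with repetitions allowed. Let $R_t$ be the expected value of $R$ after $t$ steps. The sequence $R_t$ is nonincreasing, so Lemma 9 gives
$$H\le\frac1n\sum_{t<n}R_t+R_n\le\frac2n\sum_{t<n}R_t.\tag{4}$$
By the same lemma, the expected value of $\mathrm{Err}$ after $t$ steps is at most $n(R_t-R_{t+1})$. Apply Lemmas 10 and 11 with $\lambda_t=128\Lambda n/(t+1)$ to get
$$R_t\le8\Lambda\sum_{j:\,m_j\le\lambda_t}s_j+O(k\Lambda^2)+\frac{t+1}{2}(R_t-R_{t+1}).\tag{5}$$

Sum (5) over $0\le t<n$. The last terms add up to $\frac12\big(\sum_{t<n}R_t-nR_n\big)$, so they can be absorbed into the left side. Column $j$ satisfies $m_j\le\lambda_t$ for at most $\min\{n,128\Lambda n/m_j\}$ values of $t$. By (2), this number times $s_j$ is at most $528\Lambda n$. Therefore $\sum_{t<n}R_t=O(nk\Lambda^2)$, and (4) gives $H=O(k\Lambda^2)$. ∎

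### 3.4 The weighted case

Now let $1\le w\le k$, and group the solutions into classes by their column sums only. There are at most $(k+1)^k\le e^{kw\Lambda}$ classes. Put
$$\Theta=V+w\,\mathrm{Err}+kw^2.$$

**Lemma 12.** *For every nonempty subset $\mathcal X$ of a class and every $0<\sigma\le1$,*
$$V(\sigma)^2\le32\Lambda k\Theta/\sigma.$$

*Proof.* For each row $v$ let $\Sigma_v=\mathbb E\operatorname{Cov}(x\mid S,x\cap S)$, where $x=X_v$. These are positive semidefinite $k\times k$ matrices whose traces sum to $V(\sigma)$. By Cauchy–Schwarz for the eigenvalues of their sum,
$$V(\sigma)^2\le k\sum_{u,v}\operatorname{tr}(\Sigma_u\Sigma_v).\tag{6}$$

*Terms with $u=v$.* For $z\in\mathbb R^k$, the estimator $\sigma^{-1}\sum_{j\in x\cap S}z_j$ of $\langle z,x\rangle$ has mean squared error at most $\|z\|^2/\sigma$. Thus $\Sigma_v\preceq\sigma^{-1}I$, and
$$\sigma\sum_v\operatorname{tr}(\Sigma_v^2)\le V(\sigma)\le V.\tag{7}$$

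*Terms with $u\ne v$.* Put $y=Y_u$, $a=A_{uv}$, $f=\langle y,x\rangle$ and $f'=\langle y,x'\rangle$. Since $\Sigma_u\preceq\mathbb E[yy^T]$,
$$\operatorname{tr}(\Sigma_u\Sigma_v)\le\mathbb E[y^T\Sigma_vy]=\tfrac12\mathbb E(f-f')^2.$$
Let $Z=|y\cap x\cap S|=|y\cap x'\cap S|$, and define
$$D=(\sqrt Z-\sqrt{\sigma f})^2,\qquad F=(f+w)\,\mathbf 1[f\ne a].$$
Define $D'$ and $F'$ in the same way from $f'$. We have
$$\sigma(\sqrt f-\sqrt{f'})^2\le2(D+D'),\qquad(\sqrt f+\sqrt{f'})^2\le2(f+f').$$
If $f\ne f'$, then at least one of them differs from $a$, and $a\le w$ gives $f+f'\le F+F'$. So in all cases
$$\sigma(f-f')^2\le4(D+D')(F+F').$$

Given $(x,y)$, the variable $Z$ is binomial with mean $\sigma f$. By (1), $\mathbb E(D-2\Lambda)^+\le2e^{-2\Lambda}$, and the same holds for $D'$. Also $F+F'\le4k$ and $\mathbb EF'=\mathbb EF$. Splitting $D$ and $D'$ at $2\Lambda$ therefore gives
$$\sigma\operatorname{tr}(\Sigma_u\Sigma_v)\le16\Lambda\,\mathbb EF+32ke^{-2\Lambda}\le16\Lambda\,\mathbb EF+5w^2/k.\tag{8}$$

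It remains to sum $\mathbb EF$ over the pairs. Since $X$ and $Y$ have the same column sums, $\sum_{u,v}\langle Y_u,X_v\rangle=\sum_{u,v}\langle X_u,X_v\rangle$. Hence
$$\sum_{u\ne v}\mathbb E\big[\langle Y_u,X_v\rangle-A_{uv}\big]=\sum_v\mathbb E\big[\langle X_v,X_v\rangle-\langle Y_v,X_v\rangle\big]=V.$$
Since $F\le(f-a)+2w\,\mathbf 1[f\ne a]$, we obtain $\sum_{u\ne v}\mathbb EF\le V+2w\,\mathrm{Err}$. Combining this with (6), (7) and (8),
$$\sigma V(\sigma)^2/k\le V+16\Lambda(V+2w\,\mathrm{Err})+5kw^2\le32\Lambda\Theta.\qquad∎$$

Inserting Lemma 12 into Lemma 10, and using $kw\le\sqrt{k\Theta}$, gives
$$R\le64\Lambda^{3/2}\sqrt{k\Theta}+2kw\le66\Lambda^{3/2}\sqrt{k\Theta}.\tag{9}$$

*Proof that $\log N(k,w)=O(kw\Lambda^4)$.* Fix a class. For a sufficiently large absolute constant $K$, give each nonempty subset the potential
$$\Psi=K\Lambda^3kw\left[\ln\Big(1+\frac V{kw}\Big)+\ln\Big(1+\frac R{kw}\Big)\right].$$
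Since $V,R\le k^2$, we have $0\le\Psi\le2K\Lambda^4kw$.

Choose a nonempty subset $\mathcal X$ of the class that maximizes $H-\Psi$. By maximality, every way of revealing entries satisfies
$$\Psi-\mathbb E\Psi'\le H-\mathbb EH'.\tag{10}$$
By Jensen's inequality, neither logarithm in $\Psi$ increases in expectation when entries are revealed.

*First we show $V<\Theta/2$.* Suppose not. Then $V\ge kw^2\ge kw$. Set $\sigma=\min\{1,256\Lambda k/V\}$ and reveal all columns in $S$. By Lemma 12, or trivially if $\sigma=1$, we get $\mathbb EV'\le V(\sigma)\le V/2$. So the left side of (10) is at least $K\Lambda^3kw\ln(4/3)$. By subadditivity and Lemma 10, the right side is at most
$$\sigma(2\Lambda V+kw)\le513\Lambda^2kw.$$
This is a contradiction for large $K$.

Hence $\Theta\le2w(\mathrm{Err}+kw)$. With $c=2\cdot66^2$, inequality (9) becomes
$$R^2\le c\Lambda^3kw(\mathrm{Err}+kw).$$

*Next we show $R^2\le2c\Lambda^3k^2w^2$.* Suppose not. Then $R\ge kw$ and $\Lambda^3kw\,\mathrm{Err}\ge R^2/(2c)$. Reveal a uniformly random row. By Lemma 9 and concavity of the logarithm,
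$$\Psi-\mathbb E\Psi'\ge K\Lambda^3kw\,\frac{\mathrm{Err}}{n(R+kw)}\ge\frac{KR}{4cn}.$$
The cost is $R/n$, so this contradicts (10) when $K>4c$.

The maximizer thus has $H-\Psi\le R=O(\Lambda^{3/2}kw)$. The same bound on $H-\Psi$ holds for the whole class, whose entropy is therefore $O(\Lambda^4kw)$. ∎

## 4 Lower bounds

### 4.1 The number of solutions

We use the following case of a theorem of Guo, Patton and Warnke [7].

**Fact 13.** *There is a constant $C$ such that, with probability tending to $1$, the edges of the random graph $G(n,1/2)$ can be partitioned into at most $Cn^2/\ln^2n$ cliques.*

*Proof of the lower bounds in Theorem 4.* For large $k$, take the largest $n$ with $2Cn^2/\ln^2n\le k$. Then $n=\Theta(\sqrt k\log k)$, and in particular $n\le k$. By Fact 13, for at least half of all graphs $G$ on $[n]$, both $G$ and its complement have partitions into at most $k/2$ cliques. Their union partitions $K_n$ into at most $k$ cliques. Each such partition arises from at most $2^k$ graphs $G$. So $K_n$ has at least
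$$2^{\binom n2-1-k}=2^{\Omega(k\log^2k)}$$
partitions into at most $k$ cliques.

For general $w$, let $t=\lceil w/\log_2(w+1)\rceil\le w$. There are $2^{tw}$ binary $t\times w$ matrices. They have at most $(w+1)^{\binom t2}\le2^{tw/2}$ patterns of inner products between distinct rows, so some pattern is shared by at least $2^{tw/2}$ matrices. Placing $\lfloor k/w\rfloor$ such blocks along the diagonal gives $N(k,w)\ge2^{kt/4}$. ∎

### 4.2 The running time

To prove Theorem 5 we go through an intermediate problem. An *agreement system* consists of a set $\mathcal K$ of coordinates, a set of *players* $u$ with supports $\mathcal K_u\subseteq\mathcal K$, and a family of *tests*, which are subsets of $\mathcal K$ of size at most five. We seek vectors $x_u\in\{0,1\}^{\mathcal K_u}$ such that:

- **(a)** for each player $u$ and test $E$, the sum of $x_u$ over $E\cap\mathcal K_u$ has a prescribed value;
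- **(b)** for any two players $u,u'$, the number of coordinates in $\mathcal K_u\cap\mathcal K_{u'}$ on which they agree has a prescribed value.

**Lemma 14.** *An agreement system reduces in polynomial time to a WECP instance with $k=4|\mathcal K|$ and weights at most $\max\{5,\,2\max_u|\mathcal K_u|\}$.*

*Proof.* We may assume that no prescribed value exceeds the size of the set it refers to. For each coordinate, create a separate 4-cycle $a_1a_2a_3a_4$ with unit weights. Create a vertex for each player and each test, and add the following edges, where weight zero means no edge.

- A player has unit edges to all four vertices of each cycle in its support.
- A test has unit edges to $a_1$ and $a_2$ in each of its cycles.
- Two tests $E,E'$ are joined with weight $|E\cap E'|$.
- A player and a test are joined with the weight prescribed in (a).
- Two players are joined with twice the weight prescribed in (b).

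The cycle vertices induce a triangle-free graph with $k$ edges. So each clique of a solution contains exactly one cycle edge and no further cycle vertex. A test must then lie in exactly the cliques of the edges $a_1a_2$ of its cycles. In each cycle of its support, a player must lie in the cliques of one of the two perfect matchings. Read the matching containing $a_1a_2$ as the value $1$, and the other as $0$. The remaining weights then express exactly (a) and (b). Conversely, vectors satisfying (a) and (b) define such cliques. ∎

*Proof of Theorem 5.* We may assume $\delta\le1$. Take a 3-CNF formula with $m$ clauses, and choose $M=2^d$ with $4m\le M<8m$.

*Step 1: making all constraints look alike.* Give each clause its own two-dimensional subcube of $\{0,1\}^d$, and place its three literal occurrences at positions $p$, $p\oplus e_1$ and $p\oplus e_2$. Let $\pi$ be the permutation of $\{0,1\}^d$ that cycles through the occurrences of each variable and fixes all other positions.

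By Beneš routing [1], we can write $\pi=\pi_1\cdots\pi_{2d-1}$ in polynomial time, where each permutation $\pi_i$ moves every position by Hamming distance at most one. Give position $p$ a string $z_p=(z_p^0,\dots,z_p^{2d-1})$, and require
$$z_p^i=z_{\pi_i(p)}^{i-1}\quad(1\le i\le2d-1),\qquad z_p^{2d-1}=z_p^0.$$
These equations force $z^0$ to be constant on the occurrences of each variable. Also require the values $z^0$ to satisfy the clauses. All these constraints can be met if and only if the formula is satisfiable.

The constraints at $p$ can be checked by one circuit of size $d^{O(1)}$, the same for all $p$. It reads $z_p$, the strings of the neighbours of $p$, and a fixed *label* that describes the moves $\pi_i(p)\oplus p$ and the clause at $p$, if there is one.

*Step 2: players and types.* Factor the hypercube into subcubes as $\mathcal G\times\mathcal R\times\mathcal C$, with sizes chosen below. The players are the elements $u=(g,r)$ of the hypercube $\mathcal G\times\mathcal R$. Player $u$ is responsible for the positions $(u,c)$ with $c\in\mathcal C$.

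Define the *type* of $(g,r)$ as $(g,\bigoplus_{i:r_i=1}i)$, where the indices $i\ge1$ are written in binary. There are at most $2d|\mathcal G|$ types. Flipping a coordinate of a player gives a new type, which depends only on the old type and on that coordinate. Different coordinates give different types. Call two types *adjacent* if they are related by such a flip.

Each type receives its own block of $|\mathcal C|d^{O(1)}$ coordinates. A player uses the block of its type to store its strings, copies of the strings of its neighbouring players, its labels, and the gate values of its $|\mathcal C|$ circuits.

Tests inside the block fix the labels and force all circuits to accept. A NOT gate is a test of sum $1$. A gate $b=\mathrm{NAND}(b_1,b_2)$ with distinct inputs is expressed, using three auxiliary coordinates, by
$$b+\bar b=1,\qquad b'+\bar b=1,\qquad b_1+b_2+b+b'+s=3.$$
Players of the same type use the same tests. Only the values prescribed for their labels differ.

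*Step 3: checking the copies.* Suppose coordinates $j,j'$ lie in the blocks of adjacent types $t,t'$, and one is meant to be a copy of the other. Add a *link* coordinate $j''$ for these two types. Add the test $\{j,j',j''\}$, with prescribed sum $1$ for all players of type $t$ or $t'$.

The support of a player consists of the block and the links of its type. Tests that miss its support have prescribed sum $0$. Two neighbouring players share only the links between their types. We require them to agree on all of these, which holds exactly when their copies are correct.

For every other pair of players with intersecting supports, we try all possible values in (b). The $\mathcal G$-components of such a pair are at distance at most one, so there are at most $(d+1)|\mathcal G||\mathcal R|^2$ such pairs. We obtain $2^{|\mathcal G||\mathcal R|^2d^{O(1)}}$ agreement systems, and the formula is satisfiable if and only if one of them is solvable. Lemma 14 turns each into a WECP instance with $M^{O(1)}$ vertices, weights at most $|\mathcal C|d^{O(1)}$, and
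$$|\mathcal G||\mathcal C|\le k\le|\mathcal G||\mathcal C|d^{O(1)}.$$

*Step 4: choosing the sizes.* Put $\alpha=\gamma/(1+\gamma)\le1/2$ and $\eta=\min\{\alpha,\delta/8\}$. Choose
$$|\mathcal C|=2^{\lfloor\alpha d\rfloor},\qquad|\mathcal R|=2^{\lfloor(\alpha-\eta)d\rfloor},\qquad|\mathcal G|=M/(|\mathcal R||\mathcal C|).$$
Then $k=M^{1-\alpha+\eta+o(1)}$. Since $\gamma(1-\alpha)=\alpha$, the weights are at most $k^\gamma$ for large $M$. The number of instances is at most $2^{M^{1-\eta+o(1)}}$. Moreover,
$$(1-\alpha+\eta)(1+\gamma-\delta)\le1-\delta/2+2\eta\le1-\delta/4.$$
An algorithm as in the theorem would therefore decide the formula in time $2^{O(m^{1-\eta/2})}$, contradicting SH. ∎

## 5 Conclusion and Open Problems

Under SH, the best possible exponent for WECP with $w=k^\gamma$ is $k^{1+\gamma+o(1)}$, for every $0\le\gamma\le1$. WECP also has a polynomial kernel. We have not determined the logarithmic factors in the running time, and the following questions remain.

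- Can ECP be decided in time $2^{O(k\log k)}n^{O(1)}$, or even $2^{O(k)}n^{O(1)}$? By Section 4.1, such an algorithm cannot list all partitions.
- Is $\log N(k,w)=O(kw\log^2(2k/w))$ for all $w$? We proved this for $w=1$, and obtained the fourth power of the logarithm in general.
- Does WECP have a kernel with $O(k^2)$ vertices, as ECP does?
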